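# Totally geodesic submanifolds of twistor spaces of quaternion-Kähler symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the totally geodesic submanifolds of the twistor space of every quaternion-Kähler symmetric space of nonzero scalar curvature, for every metric in the canonical variation. The answer is given in terms of the curvature tensor of the base. For the flag manifold $F_{1,2}(\mathbb C^{n+2})$ we deduce an explicit list of the maximal ones, valid for all these metrics. This corrects and extends a recent list for the normal metric.

## 1. Introduction

Totally geodesic submanifolds are assumed connected, complete, immersed and of dimension at least two.

### Previous results

Lorenzo-Naveiro and Rodríguez-Vázquez [LR] classified the totally geodesic submanifolds of the six-dimensional twistor spaces $\mathbb CP^3$ and $F(\mathbb C^3)$ with their normal (nearly Kähler) metrics.

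Velloso Ferreira [VF] treated the normal metrics on $\mathbb CP^{2n+1}$ and on
$$F_{1,2}(\mathbb C^{n+2})=SU(n+2)/S(U(1)\times U(1)\times U(n)),\qquad n\ge2 .$$
The main theorem of [VF] states that a maximal totally geodesic submanifold of this flag manifold is $F_{1,2}(\mathbb C^{n+1})$, $F_{1,2}(\mathbb R^{n+2})$, $\mathbb CP^p\times\mathbb CP^{n-p}$ or $\mathbb CP^{2\lfloor n/2\rfloor+1}$. We show that this list is incomplete.

Tojo [To2] classified the half-dimensional totally real totally geodesic submanifolds of compact 3-symmetric spaces, which include the compact twistor spaces with normal metric. The horizontal and circle-bundle lifts of totally complex submanifolds are known constructions; see [Ta, AKM]. Olmos and Rodríguez-Vázquez [OR] solved the analogous problem for the canonical variations of the Hopf fibrations. The idea of combining Jacobi operators with parallel transport comes from [To1, OR, GKR].

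What is new here is a classification for **all symmetric bases, all fibre scales and all submanifolds, maximal or not**.

### Notation

Let $B^{4n}=G/K$ be a Wolf space [W1] or its noncompact dual. For $n=1$ the Wolf spaces are $S^4$ and $\mathbb CP^2$. Write $\mathfrak g=\mathfrak{sp}(1)\oplus\mathfrak k'\oplus\mathcal H$, where $\mathcal H=T_{eK}B$. The algebra $\mathfrak{sp}(1)$ is spanned by complex structures $J_1,J_2$ and $I=J_3=J_1J_2$ of $\mathcal H$. Put
$$\omega_i(X,Y)=\langle J_iX,Y\rangle,\qquad (X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y,$$
$$\psi(X,Y)=X\wedge Y+\sum_iJ_iX\wedge J_iY .$$
Alekseevsky's decomposition of the curvature (see [Sa]) reads
$$R^B(X,Y)=\mu\,\psi(X,Y)-2\mu\sum_i\omega_i(X,Y)J_i+W(X,Y).\tag{1}$$
Here $\mu\ne0$ has the sign of the scalar curvature, and $W$ is an algebraic curvature tensor with values in $\mathfrak{sp}(\mathcal H)$. Thus $W=\mathcal W\circ\psi$ for a symmetric traceless endomorphism $\mathcal W$ of $\mathfrak{sp}(\mathcal H)$. The operator $\rho=\mu+\mathcal W$ has image $\mathfrak k'$, and is positive semidefinite if $\mu>0$.

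A *triple system* is an $R^B$-invariant subspace of $\mathcal H$. We call a quaternionic subspace $\mathfrak q$ *projective* if $W(\mathfrak q,\mathfrak q)\mathfrak q=0$. For $\mu>0$ this means that $\mathfrak q$ is tangent to a totally geodesic $\mathbb HP^r$.

The twistor space is $\mathcal Z=G/H$, where $\mathfrak h=\mathbb RI\oplus\mathfrak k'$. Its tangent space at $o=eH$ is $\mathfrak m=\mathcal V\oplus\mathcal H$, with $\mathcal V=\operatorname{span}\{J_1,J_2\}$. Let $(\cdot,\cdot)$ be the invariant form on $\mathfrak g$ extending the metric of $\mathcal H$. The canonical variation is
$$g_t=(\cdot,\cdot)|_{\mathcal H}+2t\,(\cdot,\cdot)|_{\mathcal V},\qquad t\mu>0 .$$
The metric $g_{1/2}$ is normal and $g_1$ is Kähler. We rescale so that
$$\mu=1/t,\qquad\text{and put}\qquad b=1-\mu,\quad c=2\mu-1,\quad d=1+2b=2-c .$$
By (1) and invariance, $(J_i,J_i)=1/(2\mu)$. So the vectors $v_i=-\mu J_i$, $i=1,2$, are an orthonormal basis of $\mathcal V$. Define $J_v$ linearly by $J_{v_i}=J_i$. Let $j$ be the rotation of $\mathcal V$ with $jv_1=v_2$, and let $\mathcal J=j\oplus I$.

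The exceptional surfaces are described as follows. Let $\omega\neq0$ be real and let $e,f\in\mathcal H$ satisfy
$$f\perp\mathbb He,\qquad |e|^2=(1+b)\omega,\qquad |f|^2=b\omega.\tag{2}$$
Put
$$S(e,f)=\operatorname{span}\{v_1+e+f,\ v_2+I(e-f)\},\qquad \mathfrak q(e,f)=\mathbb He+\mathbb Hf .$$
Regard $\mathcal H$ as a complex vector space by means of $I$. For $u\in\mathbb C$ define an $\mathbb H$-linear map $N_u$ of $\mathfrak q(e,f)$ by
$$N_ue=-\bar uJ_1e-(1+b)uJ_1f,\qquad N_uf=-buJ_1e.\tag{3}$$
It is skew by (2). We extend it by zero on the orthogonal complement. Let $\mathfrak l$ be the Lie algebra generated by the $N_u$. For $t=2$ and $t=2/5$ it turns out to be an irreducible $\mathfrak{su}(2)\subset\mathfrak{sp}(2)$.

### Results

**Theorem 1.** Up to the action of $G$, the totally geodesic submanifolds of $(\mathcal Z,g_t)$ are exactly those with one of the following tangent spaces $S\subset\mathfrak m$. The cases may overlap.

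*Standard submanifolds, for every $t$.*

- **(Q)** $S=\mathcal V\oplus\mathfrak q$, where $\mathfrak q$ is a quaternionic triple system.
- **(L)** $S=\mathbb Rv_1\oplus\mathfrak n$, where $\mathfrak n$ is a totally complex triple system: $J_1\mathfrak n=\mathfrak n\perp J_2\mathfrak n$.
- **(H)** $S\subset\mathcal H$ is a triple system on which $\omega_1=\omega_2=0$.

*Submanifolds of special standard ones.*

- **(R)** $t\in\{\frac12,\frac23,1,2\}$, and $S$ is any subspace of a space (L) whose $\mathfrak n$ has constant holomorphic curvature $4$.
- **(K)** $t=1$, and $S$ is a $\mathcal J$-complex or totally real subspace of a space (Q) with $\mathfrak q$ projective.
- **(F)** $t=\frac12$, and $S$ is tangent to one of the three-dimensional totally geodesic submanifolds (real flag manifolds and Berger spheres [LR]) of the space $F(\mathbb C^3)$ over a quaternionic $\mathbb CP^2\subset B$.

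*Surfaces $S=S(e,f)$, with $\mathfrak q=\mathfrak q(e,f)$.*

- **(S1)** $t=\frac12$, $e=0$, $\operatorname{span}\{f,If\}$ is a triple system of curvature $16/k$ with $k\in\{1,2,3,4\}$, and $|f|^2=3k/(k+2)$.
- **(S2)** $0<t<\frac12$ or $t>2$, $\mathfrak q$ is projective, and $\omega=t-2$.
- **(S3)** $t=2$, $\mathfrak q$ is tangent to a totally geodesic $G_2/SO(4)$ with isotropy algebra $\mathfrak{sp}(1)\oplus\mathfrak l$, and $\omega>0$ is arbitrary.
- **(S4)** $t=\frac25$, there is $\tau\ge0$ with $\rho(A)|_{\mathfrak q}=\tau A$ for all $A\in\mathfrak l$, and $\omega=-12/(5+\tau)$.

Types (Q), (L) and (H) are full preimages, circle-bundle lifts and horizontal lifts. Theorem 1 reduces the problem to algebraic conditions on $R^B$. We do not enumerate their solutions for every base. We work them out for $\mathbb HP^n$ and, as far as maximality requires, for $G_2(\mathbb C^{n+2})$.

View $F_{1,2}(\mathbb C^{n+2})$ as the space of ordered pairs of orthogonal lines.

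**Theorem 2.** Let $n\ge2$ and $t>0$. Up to congruence, the maximal proper totally geodesic submanifolds of $(F_{1,2}(\mathbb C^{n+2}),g_t)$ are exactly the following. Here $p,q\geq 0$, $p+q=n$, and $x\in\mathbb C^{p+1}$, $y\in\mathbb C^{q+1}$ range over unit vectors.

1. $F_{1,2}(\mathbb C^{n+1})$.
2. For even $n$, the twistor space $\mathbb CP^{n+1}$ of $\mathbb HP^{n/2}$.
3. $F_{1,2}(\mathbb R^{n+2})$.
4. $\{([x+y],[x-y])\}\cong(S^{2p+1}\times S^{2q+1})/S^1$.
5. $\{([x],[y])\}\cong\mathbb CP^p\times\mathbb CP^q$.
6. The quadric $\{([z],[\bar z]):\sum z_i^2=0\}$.
7. For $n=2$, the sphere $\{([z^3],[zw^2])\}$, where $\mathbb C^4=S^3\mathbb C^2$ and $(z,w)$ ranges over the orthonormal bases of $\mathbb C^2$.

Items 4, 6 and 7 are missing from [VF]. Items 4 and 6 are fixed sets of involutions that interchange the two lines. The argument in [VF] starts from a horizontal vector in a fixed flat. This can be arranged using $K$, but not in general using the isotropy group $H$.

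**Corollary 3.**

(a) If $B$ is noncompact, every totally geodesic submanifold is standard. If $t\notin\{\frac12,\frac23,1,2\}$, every one of dimension at least three is standard.

(b) For $t\ne1$, the totally geodesic submanifolds of $(\mathbb CP^{2n+1},g_t)$ are the preimages of $\mathbb HP^r$, the circle bundles over $\mathbb CP^r$, the horizontal lifts of $\mathbb CP^r$ and $\mathbb RP^r$, and at most one further congruence class, of 2-spheres. That class exists exactly when $t=\frac12$, or when $n\ge2$ and $t\notin[\frac12,2]$.

(c) At $t=2$, the twistor space of $G_2/SO(4)$ contains a one-parameter family of isometric, pairwise non-congruent, maximal totally geodesic spheres.

(d) The nearly Kähler $F_{1,2}(\mathbb C^4)$ has a maximal totally geodesic surface of Kähler angle $\arccos\frac25$.

The introduction of [LR] asks whether only the angles $0$ and $\pi/2$ occur in irreducible strictly nearly Kähler manifolds of non-constant curvature. Part (d) gives a negative answer in dimension ten.

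## 2. Preliminaries

### Connection and curvature

The letters $X,Y,Z$ denote horizontal vectors, and $u,v,w$ vertical ones. We have $[X,Y]=-R^B(X,Y)$ and $[v,X]=-\mu J_vX$. Set
$$D_XY=-\sum_{i=1}^2\omega_i(X,Y)v_i,\qquad D_Xv=J_vX,\qquad D_vX=bJ_vX,\qquad D_vw=0 .$$
Each $D_E$ is skew and $D_EF-D_FE=[E,F]_{\mathfrak m}$. So $D$ is the Nomizu map of the Levi-Civita connection, and $R(E,F)=[D_E,D_F]-D_{[E,F]_{\mathfrak m}}-\operatorname{ad}[E,F]_{\mathfrak h}$ [KN, Ch. X]. With $P_J(X,Y)=JX\wedge JY-2\langle JX,Y\rangle J$, substitution gives
$$\begin{aligned}
R(X,Y)Z&=(R^B-P_{J_1}-P_{J_2})(X,Y)Z,& R(X,Y)v&=-2c\,\omega_3(X,Y)jv,\\
R(X,v)Y&=-\langle X,Y\rangle v-c\,\omega_3(X,Y)jv,& R(v,w)X&=-2c\langle jv,w\rangle IX,\\
R(X,v)w&=\langle v,w\rangle X+c\langle jv,w\rangle IX,& R(u,v)w&=4\mu^2(u\wedge v)w .
\end{aligned}\tag{4}$$
The group $H$ rotates $\mathcal V$, so any oriented orthonormal basis of $\mathcal V$ may serve as $v_1,v_2$.

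### Transport

Write a geodesic as $g(s)o$, with $g(0)=1$ and $g^{-1}g'=E(s)\in\mathfrak m$. The covariant derivative of $g(s)_*F(s)$ is $g(s)_*(F'+D_EF)$. So the velocity $E=u+X$ and a parallel field $F=v+Y$ satisfy
$$u'=0,\quad X'=-(1+b)J_uX,\quad v'=\sum_{i=1}^2\omega_i(X,Y)v_i,\quad Y'=-J_vX-bJ_uY.\tag{5}$$
For $S\subset\mathfrak m$ and $E(0)\in S$, let $S(s)\subset\mathfrak m$ be the resulting *transport* of $S$. By Cartan's theorem [BCO, §10.3], $S$ is tangent to a totally geodesic submanifold $\Sigma$ if and only if all its transports are $R$-invariant. In that case $S(s)$ is tangent to $g(s)^{-1}\Sigma$.

Suppose that
$$E=\alpha v_1+X,\qquad F=p_1v_1+p_2v_2+Y\tag{6}$$
are orthonormal, and put $\Omega_i=\omega_i(X,Y)$. Then $\alpha$ is constant, and (5) gives
$$p_i'=\Omega_i,\qquad \Omega_1'=-p_1,\qquad \Omega_2'=d\alpha\Omega_3-(1-\alpha^2)p_2,\qquad \Omega_3'=-d\alpha\Omega_2.\tag{7}$$

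### Two facts about the base

For a complex structure $J\in\mathfrak{sp}(1)$ we have $W(JX,JY)=W(X,Y)$. Hence $W(JX,Y)$ is symmetric in $X,Y$. Put $a_i=W(J_iX,X)$. Then $W(J_1X,J_2X)=a_3$, and cyclically. The Bianchi identity gives
$$a_3X=J_2a_1X-J_1a_2X.\tag{8}$$

**Lemma 4.** Let $\mu>0$ and let $X\in\mathcal H$ be a unit vector.

(a) If $R^B(JX,X)X=hJX$, then $h=8\mu/k$ with $k\in\{1,2,3,4\}$. All eigenvalues of $R^B(\cdot,X)X$ then have the form $hr^2/4$ with $r\in\mathbb Z$.

(b) If $R^B(J_iX,X)X=4J_iX$ for $i=1,2$, then $\mu\in\{1,2\}$. If $\mu=2$, then $\mathbb HX$ is tangent to a totally geodesic $\mathbb CP^2$, and $1$ is not an eigenvalue of $R^B(\cdot,X)X$.

*Proof.* (a) Applying $\exp(\frac\pi2J)\in K$ shows that $\operatorname{span}\{X,JX\}$ is a triple system. The $\mathfrak{sp}(1)$-component of $[X,JX]$ is $2\mu J$. Hence $h=([X,JX],[X,JX])\ge2\mu$.

So $X$ and $JX$ generate an $\mathfrak{su}(2)$, on which $\operatorname{ad}(2X/\sqrt h)$ has eigenvalues $0,\pm2i$. Since $\mathfrak{sp}(1)$ belongs to a long root, the Dynkin index of this $\mathfrak{su}(2)$ is $(4/h)/(J,J)=8\mu/h$. It is an integer, and it is at most $4$. The eigenvalues of $\operatorname{ad}(2X/\sqrt h)$ on $\mathfrak g$ lie in $i\mathbb Z$, which gives the last claim.

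(b) By (1) and (8), $R^B(IX,X)X=(12\mu-8)IX$, and $\mathbb HX$ is a triple system. By (a), $12\mu-8\ne0$. So $\mathbb HX$ has rank one and is of type $S^4$ or $\mathbb CP^2$. Its Jacobi eigenvalues $(4,4,12\mu-8)$ are therefore $(4,4,4)$ or $(4,4,16)$. In the second case apply (a) with $h=16$. ∎

## 3. Reduction to surfaces and the Kähler metric

The spaces (Q), (L) and (H) are $R$-invariant by (4), and they satisfy $D_SS\subset S$. Their transports are constant, so they are totally geodesic.

By (4), the ambient space (L) in case (R) has constant curvature $1$, and the ambient space (Q) in case (K) has the Fubini–Study curvature tensor. So (R), (K) and (F) are totally geodesic too.

Conversely, let $S=T_o\Sigma$ with $\Sigma$ totally geodesic. Let $U$ and $S^h$ be the projections of $S$ to $\mathcal V$ and $\mathcal H$. Put $S_v=S\cap\mathcal V$ and $S_0=S\cap\mathcal H$. There is an orthogonal decomposition
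$$S=S_v\oplus S_0\oplus S_1,\qquad S_1=\{\hat u=u+\phi u:\ u\in U\ominus S_v\},$$
where $\phi:U\ominus S_v\to\mathcal H\ominus S_0$ is injective.

We move $\Sigma$ so that $o$ is *generic*, meaning that $\dim U$ and $\dim S_v$ are constant on $\Sigma$ near $o$. Then a vertical vector $w$ that is tangent (or normal) to $\Sigma$ extends to a vertical field with the same property. Its covariant derivative $w'+J_wE^h$ is again tangent (or normal). Hence
$$J_wS^h\subset S^h\quad(w\in S_v),\qquad J_wS^h\perp S_0\quad(w\in\mathcal V\ominus U).\tag{9}$$

If $U=S_v$, then (9) and (4) show that $S$ is standard. The remaining cases are $(\dim U,\dim S_v)=(2,1)$, $(1,0)$ and $(2,0)$. They rest on two lemmas.

**Lemma 5.** Let $X\in S_0$ be a unit vector and put $L=R(\cdot,X)X-\mathrm{id}$. For $u\in U\ominus S_v$ we have $L\phi u=LJ_uX=0$.

*Proof.* The operator $L$ is symmetric, kills $\mathcal V$, and preserves $\mathcal H$, $S$ and $S_0$. So $L\hat u=L\phi u$ lies in $S_0$ and is orthogonal to $S_0$. Thus it vanishes.

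The transports along $X$ are $e^{-sD_X}S$, and they are $L$-invariant. Hence $[D_X,L]$ preserves $S$. Since $D_X$ interchanges $\mathcal H$ and $\mathcal V$, we get
$$N:=LJ_uX=-[D_X,L]\hat u\in S_0,\qquad D_XLN=[D_X,L]N\in S_v .$$
Therefore $0=\langle D_XLN,u\rangle=-\langle LN,J_uX\rangle=-|N|^2$. ∎

By (4), the equation $LJ_uX=0$ means $R^B(J_uX,X)X=4J_uX$. For $u\neq0$ it forces $\mu>0$.

**Lemma 6.** Suppose $S_v=0\ne U$. Let $C$ be an algebraic curvature tensor on $\mathcal H$ with two properties:

- $C(S(s)^h,S(s)^h)S(s)^h\subset S(s)$ for all transports and small $s$;
- $C(X,Y)$ commutes with $J_u$ for $X,Y\in S^h$ and $u\in U$.

Then $C(S^h,S^h)S^h=0$.

*Proof.* The values of $C$ on $S^h=S_0\oplus\phi U$ lie in $S_0$. By the curvature symmetries they vanish if one argument lies in $\phi U$.

Let $X,Y,Z\in S_0$ and $F\in S$. Transport along $Z$, and differentiate the tangent field $C(X^h,Y^h)F^h$ covariantly. By (5),
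$$D_Z\big(C(X,Y)F^h\big)-C(X,Y)J_{F^v}Z\in S .$$
Put $N=C(X,Y)Z$. Taking $F=\hat u$ with $|u|=1$ gives $J_uN\in S_0$. Now apply the displayed formula with $(Z,F)$ replaced by $(J_uN,Z)$. It gives $D_{J_uN}N\in S_v=0$. The inner product of this vector with $u$ is $|N|^2$, so $N=0$. ∎

### The case (2,1) does not occur

Take $v_2\in S$ and $Y=\phi v_1$. By (9), $X=J_2Y/|Y|$ lies in $S^h\cap Y^\perp=S_0$. Lemma 5 gives $LJ_1X=LJ_2X=0$. So $c\ne0$ by Lemma 4(b).

By (4), $R(X,v_2)\hat v_1=-cIX$, so $IX\in S_0$. By (9), $IY=|Y|J_2IX$ lies in $S^h\cap Y^\perp=S_0$. Then
$$R(IY,v_2)\hat v_1=c\,(Y-|Y|^2v_1)\in S .$$
Together with $v_1+Y\in S$, this gives $v_1\in S$, a contradiction.

### The case (1,0) gives (R)

Let $U=\mathbb Rv_1$. Since $S_0$ is a hyperplane of $S^h$, (9) gives $\omega_2=0$ on $S^h$. If $w$ is the unit vertical normal field, the relation $w'+J_wE^h\perp S$ now gives $w'=0$. So $U=\mathbb Rv_1$ along all transports, for small $s$.

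Let $X\in S_0$ and $E=v_1+Y\in S$. Differentiating $\omega_2=0$ along $E$ gives $d\,\omega_3(X,Y)=0$. The $v_2$-component of $R(X,E)E$ gives $3c\,\omega_3(X,Y)=0$. Since $c+d=2$, we get $\omega_3=0$ on $S^h$.

Thus $\mathfrak n=S^h+J_1S^h$ is totally complex. It is unchanged by transport, because $\mathbb Rv_1\oplus\mathfrak n$ is $D$-invariant.

Put $C(X,Y)=R^B(X,Y)-X\wedge Y-P_{J_1}(X,Y)$. By (4), on $\mathbb Rv_1\oplus\mathfrak n$ we have
$$R(E,F)T=(E\wedge F)T+C(E^h,F^h)T^h .$$
For $X,Y\in\mathfrak n$, the map $C(X,Y)=C(J_1X,J_1Y)$ commutes with $J_1$. By Lemma 6, $C(S^h,S^h)\mathfrak n=0$, and the same holds for nearby transports.

Take $E,F\in S$ as in (6), so that $p_2=0$. Let $w_0,w_1,a$ be the restrictions to $\mathfrak n$ of $C(X,Y)$, $C(J_1X,Y)$ and $C(J_1X,X)$. By (5),
$$w_0'=-\alpha w_1+p_1a,\qquad w_1'=\alpha w_0,\qquad a'=0 .$$
Since $w_0\equiv0$, we get $p_1'a\equiv0$. For a dense set of unit vectors $E$ we can choose $F$ with $p_1(0)\ne0$. Then $p_1''=-p_1$ forces $a=0$.

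Polarizing gives $C(\mathfrak n,\mathfrak n)\mathfrak n=0$. So $\mathfrak n$ is a triple system of constant holomorphic curvature $4$. Lemma 4(a) gives $t=2/k$, and we are in case (R).

### The case (2,0) with $S_0\ne0$

By Lemmas 5 and 4(b), $\mu\in\{1,2\}$.

Suppose $\mu=2$. For each unit $X\in S_0$, Lemma 4(b) shows that $\ker L\cap\mathcal H=\operatorname{span}\{J_1X,J_2X\}$. This space contains $\phi\mathcal V$ by Lemma 5. So $\mathbb HX$ is independent of $X$, and $S\subsetneq\mathcal V\oplus\mathbb HX$. The latter is tangent to a nearly Kähler $F(\mathbb C^3)$. By [LR, Theorem B], its proper totally geodesic submanifolds of dimension at least three are three-dimensional real flag manifolds and Berger spheres. This is (F).

Suppose $\mu=1$. Then $\mathcal J$ commutes with every $D_E$, and (4) becomes
$$R(E,F)T=(E\wedge F)T+P_{\mathcal J}(E,F)T+W(E^h,F^h)T^h.\tag{10}$$
We show that $S$ is complex or totally real.

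For $X\in S_0$, the compression of $R(X,\hat v)$ to $S_1$ is skew, hence traceless. Under $S_1\cong\mathcal V$ it is the map
$$w\mapsto-2\omega_3(X,\phi v)jw-\omega_3(X,\phi w)jv,$$
whose trace is $-\omega_3(X,\phi jv)$. So $\mathcal P=\mathrm{pr}_S\mathcal J|_S$ preserves $S_0$. Also, $\mathcal P$ commutes with $R(E,F)|_S$ for $E,F\in S$.

For $X,Y\in S_0$, the vector $R(\hat v,X)Y$ is orthogonal to $S_0$. Its vertical part shows that it equals $\langle X,Y\rangle\hat v+\omega_3(X,Y)\widehat{jv}$. Take $|X|=1$ and put $\theta=|\mathcal PX|^2$. Then
$$\mathcal P\hat v=R(\hat v,X)\mathcal PX=\theta\,\widehat{jv},$$
$$-\theta^2\hat v=\mathcal P^2\hat v=R(\hat v,X)\mathcal P^2X\in-\theta\hat v+\mathbb R\,\widehat{jv}.$$
So $\theta$ is independent of $X$ and equals $0$ or $1$. Hence $S$ is totally real or complex. Section 4 finishes this case.

## 4. The Kähler metric

**Proposition 7.** Let $\mu=1$. Suppose $S$ is generic, $U=\mathcal V$, $S_v=0$, and $S$ is complex or totally real. Then $\mathfrak q=\mathbb HS^h$ is projective, so $S$ is of type (K).

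*Proof.* Transport preserves being complex or totally real. It also preserves $\mathfrak q$, since $\mathcal V\oplus\mathfrak q$ is $D$-invariant. By (10), Lemma 6 applies to $W$. So $W(S(s)^h,S(s)^h)\mathfrak q=0$ for small $s$, and for all $s$ by analyticity.

Take $E,F\in S$ as in (6), with $\alpha\ne0$ and $p_2(0)\ne0$. Restrict $w_0=W(X,Y)$, $w_1=W(J_1X,Y)$ and $a_i=W(J_iX,X)$ to $\mathfrak q$. Then $w_0\equiv0$. Since $b=0$, (5) gives
$$w_0'=-\alpha w_1+p_1a_1+p_2a_2,\qquad w_1'=\alpha w_0-p_2a_3,$$
$$a_1'=0,\qquad a_2'=2\alpha a_3,\qquad a_3'=-2\alpha a_2 .$$
We claim that $a_2\equiv a_3\equiv0$.

If $S$ is complex, then $IX\in S(s)^h$. So $a_3\equiv0$, and hence $a_2\equiv0$.

If $S$ is totally real, then $\Omega_3=-\alpha p_2$, and (7) gives $p_i''=-p_i$ for $i=1,2$. We have
$$0=w_0''=p_1'a_1+p_2'a_2+3\alpha p_2a_3 .$$
Adding this identity to its second derivative gives
$$4\alpha p_2'a_2+(1+3\alpha^2)p_2a_3=0 .$$
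At a zero of $p_2$, this equation gives $a_2=0$, and its derivative gives $a_3=0$. The linear system for $(a_2,a_3)$ then proves the claim.

By (8) and continuity, $W(J_iX,X)X=0$ for all $X\in S^h$ and all $i$. The expression $W(J_iX,Y)Z$ is totally symmetric on $S^h$, by the Bianchi identity and $W(S^h,S^h)\mathfrak q=0$. So it vanishes. Hence $W(\mathfrak q,\mathfrak q)\mathfrak q=0$. ∎

## 5. Surfaces

The remaining case is $U=\mathcal V$ and $S_0=S_v=0$. Then $S$ is spanned by $E_1=v_1+X$ and $E_2=v_2+Y$. Put $\omega=\omega_3(X,Y)$.

**Lemma 8.** Either $\mu=1$ and $\Sigma$ is totally real, or
$$\omega_1(X,Y)=\omega_2(X,Y)=\langle X,Y\rangle=0,\qquad |X|^2=|Y|^2=d\omega.\tag{11}$$

*Proof.* Suppose first that $\omega_1=\omega_2=0$ on all generic tangent planes. By (7), $p_1=0$ for every orthonormal pair (6), so $\phi$ is conformal. The equation $\Omega_2'=0$ then gives (11).

Otherwise $(\omega_1,\omega_2)\ne0$ on an open set $O$ of generic points. If $\phi$ were conformal throughout $O$, then $p_1\equiv0$. This would give $\Omega_1=0$ for every choice of $v_1$, a contradiction. So we may shrink $O$ until $\phi$ is nowhere conformal.

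Let $\kappa$ be the curvature of $\Sigma$. By (4), the vertical part of $R(E_1,E_2)E_2=\kappa(E_1\wedge E_2)E_2$ reads
$$(\kappa-1)\langle X,Y\rangle=0,\qquad \kappa(1+|Y|^2)=4\mu^2+3c\omega+|Y|^2.\tag{12}$$
At each point of $O$ we can choose $v_1,v_2$ with $\langle X,Y\rangle\ne0$. Hence $\kappa=1$ and $c(c+2+3\omega)=0$ on $O$. Now choose a pair (6) at a point of $O$ with $\Omega_2(0)\ne0$. Note that $0<|\alpha|<1$.

Suppose $c=0$. By analyticity $\Sigma$ is covered by the unit sphere. The function $\alpha p_2$ is the value of the vertical area form on $(E,F)$, so it is $2\pi$-periodic. Hence $\Omega_2=p_2'$ is $2\pi$-periodic. But (7) gives $\Omega_2''=-(1+3\alpha^2)\Omega_2$, and $1<1+3\alpha^2<4$. This is a contradiction.

So $c\ne0$ and $\omega=-(c+2)/3$ on $O$. Differentiating $\Omega_3=\omega\alpha p_2$ and using (7) gives $\omega=-d=c-2$. Hence $c=1$ and $\omega=-1$. This says that $\mu=1$ and $\langle\mathcal JE_1,E_2\rangle=0$. ∎

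Proposition 7 handles the totally real case. So assume (11), and put $e=\frac12(X-IY)$ and $f=\frac12(X+IY)$. Then (11) is equivalent to (2), and $S=S(e,f)$. If $b=0$, then $f=0$ and $S$ is complex, so Proposition 7 applies again.

It remains to decide which planes $S(e,f)$ are totally geodesic when $b\ne0$. Let $\mathfrak q=\mathfrak q(e,f)$. Write $\Delta(y,z)\in\mathfrak{sp}(\mathfrak q)$ for the map with $e\mapsto yIe$ and $f\mapsto zIf$. Then
$$\Psi:=\psi(X,Y)=\psi(e,Ie)-\psi(f,If)=2\omega\,\Delta(-1-b,\,b).$$

**Curvature invariance.** Put $\delta=c+\mu\omega$. By (1) and (4),
$$R(E_1,E_2)E_2=4\mu(\mu+\omega)v_1+(1+\mu d\omega)X-3\delta IY+W(X,Y)Y .$$
This lies in $S$ exactly when $W(X,Y)Y=\delta\big((c+2)X+3IY\big)$. The other invariance condition is obtained by replacing $(X,Y)$ with $(Y,-X)$. In terms of $e$ and $f$, the two conditions together say
$$\mathcal W(\Psi)|_{\mathfrak q}=\Theta:=2\delta\,\Delta(b,\,3-b).$$

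**Transport.** Identify $\mathcal V$ with $\mathbb C$ by $v_1=1$ and $v_2=i$. Then $J_u=uJ_1$ and $\phi v=ve+\bar vf$. Definition (3) says precisely that
$$N_u\phi v=-J_v\phi u-bJ_u\phi v .$$
The map $e^{sN_u}$ commutes with the $J_i$ and preserves the $\omega_i$. By (5), the transport of $\hat v$ along $\hat u$ is therefore $v+e^{sN_u}\phi v$.

Let $\Gamma\subset Sp(\mathfrak q)$ be the connected group with Lie algebra $\mathfrak l$. Replacing $(e,f)$ by $(ge,gf)$ conjugates $N_u$ by $g$. So repeated transport produces exactly the planes $S(ge,gf)$ with $g\in\Gamma$. By Cartan's theorem, $S(e,f)$ is totally geodesic if and only if
$$\mathcal W(g\Psi g^{-1})|_{\mathfrak q}=g\Theta g^{-1}\qquad\text{for all }g\in\Gamma.\tag{13}$$

**The case $b=-1$.** Here $t=\frac12$, $e=0$ and $\Gamma$ is trivial. Condition (13) reads
$$R^B(If,f)f=(24-8|f|^2)If .$$
By Lemma 4(a), this is (S1).

**The group $\Gamma$ for $b\neq0,-1$.** In the complex basis $f,J_1e,e,J_1f$ of $\mathfrak q$ we have $N_u=u\,n_-+\bar u\,n_+$, where
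$$n_-:\quad f\mapsto-bJ_1e,\quad J_1e\mapsto e,\quad e\mapsto-(1+b)J_1f,\quad J_1f\mapsto0,$$
$$n_+:\quad J_1f\mapsto be,\quad e\mapsto-J_1e,\quad J_1e\mapsto(1+b)f,\quad f\mapsto0 .$$
So $n_+$ is a sum of nonzero root vectors for the two simple roots of $\mathfrak{sp}(\mathfrak q)^{\mathbb C}$, and $n_-$ is such a sum for their negatives. With $\lambda=b(1+b)$,
$$[n_-,n_+]=\operatorname{diag}(\lambda,\,1-\lambda,\,\lambda-1,\,-\lambda).$$
The simple roots take the values $2\lambda-1$ and $2-2\lambda$ on this element.

If $\lambda\ne\frac34$, these values differ. Brackets then separate the simple root vectors, and $\mathfrak l=\mathfrak{sp}(\mathfrak q)$.

If $\lambda=\frac34$, that is, $t=2$ or $t=\frac25$, then $\mathfrak l$ is an irreducible $\mathfrak{su}(2)$ containing $h_3=\Delta(-1,3)$. Its orthogonal complement $\mathfrak l^\perp$ in $\mathfrak{sp}(\mathfrak q)$ is irreducible of dimension $7$ and contains $h_7=\Delta(3,1)$.

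**The case $\lambda\ne\frac34$.** The orbit of $\Psi$ spans $\mathfrak{sp}(\mathfrak q)$. So (13) implies that $\mathfrak q$ is a triple system whose operator $\mathcal W$ is $Sp(\mathfrak q)$-equivariant. This operator is then scalar and traceless, hence zero.

Thus (13) holds exactly when $\mathfrak q$ is projective and $\delta=0$. The latter means $\omega=t-2$. With this value, (2) can be solved exactly when $0<t<\frac12$ or $t>2$. This is (S2) for $t\neq\frac25$.

**The case $t=2$.** Here $\mu=b=\frac12$ and
$$\Psi=\tfrac\omega{10}(6h_3-8h_7),\qquad \Theta=\tfrac\omega{10}(7h_3+4h_7).$$
The orbit of $\Psi$ again spans $\mathfrak{sp}(\mathfrak q)$. So (13) holds exactly when $\mathfrak q$ is a triple system whose operator $\mathcal W$ equals $\frac76$ on $\mathfrak l$ and $-\frac12$ on $\mathfrak l^\perp$.

In that case its operator $\rho$ has image $\mathfrak l$, and Wolf's list identifies the space as $G_2/SO(4)$. Conversely, for $G_2/SO(4)$ with $\mathfrak k'=\mathfrak l$, we have $\mathcal W=-\mu$ on $\mathfrak l^\perp$. Tracelessness gives $\mathcal W=\frac73\mu$ on $\mathfrak l$, as required. This is (S3).

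**The case $t=\frac25$.** Here $\Psi=-\omega h_3$ and $\Theta=(12+\frac{15}2\omega)h_3$. The orbit of $\Psi$ spans $\mathfrak l$. So (13) says
$$\rho(A)|_{\mathfrak q}=(-12/\omega-5)A\qquad(A\in\mathfrak l).$$
This is (S4). For projective $\mathfrak q$ we have $\tau=\frac52$, which gives (S2) at $t=\frac25$.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

For $B=G_2(\mathbb C^{n+2})$, the space $\mathcal H$ consists of complex $n\times2$ matrices $X=(x_1,x_2)$. The algebra $\mathfrak{sp}(1)$ acts by right multiplication with $\mathfrak{su}(2)$, and $I$ corresponds to $\operatorname{diag}(i,-i)$. The algebra $\mathfrak k'=\mathfrak u(n)$ is the centralizer of multiplication by $i$ in $\mathfrak{sp}(\mathcal H)$. Up to a positive factor,
$$R^B(Y,X)X=YX^*X+XX^*Y-2XY^*X.\tag{14}$$

Let $m(X)$ be the traceless part of $X^*X$, so that $iXm(X)\in\mathfrak{sp}(1)X$. The operator (14) sends $iXm(X)$ to $4iXm(X)X^*X$. If $m(X)\ne0$, then $m(X)^2$ is a positive scalar. This proves:

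$(*)$ *Let $\mathfrak s$ be a triple system, and let $X\in\mathfrak s$ with $m(X)\ne0$. If $iXm(X)$ lies in $\mathfrak s$, or in $\mathfrak s^\perp$, then so does $iX$.*

**Lemma 9.** Up to $U(n)$, a quaternionic subspace on which $m=0$ is tangent to the standard $\mathbb HP^r$, with $2r\le n$. Every other quaternionic triple system is tangent to some $G_2(\mathbb C^{r+2})$.

*Proof.* Suppose $m=0$ on $\mathfrak q$. Let $X,Y\in\mathfrak q$ with $Y\perp\mathbb HX$. By polarization, $X^*YA$ is skew-Hermitian for all $A\in\mathbb R\oplus\mathfrak{su}(2)$. Hence $X^*Y=0$. So the $2r$ columns of a quaternionic orthonormal basis are orthogonal and of equal length. This determines $\mathfrak q$ up to $U(n)$.

If $\mathfrak q$ is a triple system on which $m\not\equiv0$, then $(*)$ and density give $i\mathfrak q=\mathfrak q$. So $\mathfrak q$ is a right module over the complex $2\times 2$ matrices. It therefore consists of all matrices with columns in a fixed complex subspace. ∎

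**Lemma 10.** Let $\mathfrak s$ be a triple system on which $\omega_1=\omega_2=0$. Up to $H$ and the interchange of the two lines, one of the following holds.

- (a) $\mathfrak s\subset\{(x_1,x_2):x_1\in\mathbb C^p,\ x_2\in(\mathbb C^p)^\perp\}$.
- (b) $\mathfrak s$ consists of real matrices, and $\omega_3=0$ on $\mathfrak s$.
- (c) $\mathfrak s\subset\{(x,\bar x):x\in\mathbb C^n\}$.
- (d) $\mathfrak s$ is tangent to the sphere of item 7 in $F_{1,2}(\mathbb C^4)$.

*Proof.* The hypothesis says that $Y^*X-X^*Y$, the $\mathfrak u(2)$-block of $[X,Y]$, is diagonal for $X,Y\in\mathfrak s$. Equivalently, $x_1^*y_2=y_1^*x_2$.

Consider the quadratic forms $\beta(X)=x_1^*x_2$ and $\gamma(X)=|x_1|^2-|x_2|^2$ on $\mathfrak s$. Together they determine $m$. The connected group $K_{\mathfrak s}$ with Lie algebra $[\mathfrak s,\mathfrak s]$ acts diagonally on $\mathbb C^2$. So it preserves $\gamma$ and multiplies $\beta$ by a character $\chi$. This character is trivial exactly when $\omega_3=0$ on $\mathfrak s$.

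Every vector of $\mathfrak s$ is $K_{\mathfrak s}$-conjugate into a maximal abelian subspace $\mathfrak a\subset\mathfrak s$. In turn, $\mathfrak a$ is $K$-conjugate into the real diagonal matrices $\operatorname{diag}(a_1,a_2)$. So on $\mathfrak a$ we have
$$m=(a_1^2-a_2^2)\,m_0\tag{15}$$
for a fixed matrix $m_0$.

If $\beta=0$, polarization gives (a). Assume $\beta\ne0$, so that $m\ne0$ on a dense subset of $\mathfrak s$.

*Suppose $\omega_3=0$ on $\mathfrak s$.* Then $(*)$ gives $i\mathfrak s\perp\mathfrak s$, so every $X^*Y$ is Hermitian. Since $\chi=1$, (15) gives $m(\mathfrak s)\subset\mathbb Rm_0$. A diagonal conjugation makes $m_0$ real. Then every $X^*Y$ is real, which gives (b).

*Suppose $\gamma=0$.* Then $iXm(X)\in\operatorname{span}\{J_1X,J_2X\}\subset\mathfrak s^\perp$, so again $i\mathfrak s\perp\mathfrak s$. Hence
$$x_1^*y_1=\overline{x_2^*y_2},\qquad x_1^*y_2=\overline{x_2^*y_1}.$$
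So the interchange $x_1\leftrightarrow x_2$ extends to an antiunitary involution of $\mathbb C^n$. This gives (c).

*Suppose $\chi\ne1$ and $\gamma\ne0$.* By (15), $\beta\bar\beta$ is a positive multiple of $\gamma^2$. Since $\chi\neq1$, the form $\beta$ is not a multiple of $\gamma$. Unique factorization of polynomials then shows that $\beta=\ell^2$ and that $\gamma$ is a multiple of $|\ell|^2$, for a real-linear surjection $\ell:\mathfrak s\to\mathbb C$.

Thus $\gamma$ is semidefinite of rank two. By (15) this excludes $\dim\mathfrak a=2$. So $K_{\mathfrak s}$ is transitive on the unit sphere of $\mathfrak s$. Hence $\gamma$ is definite, $\dim\mathfrak s=2$, and $\mathfrak s$ generates an $\mathfrak{su}(2)$.

Let $h\in i[\mathfrak s,\mathfrak s]$ be its coroot, and let $\vartheta=\operatorname{diag}(1,1,-1,\dots,-1)$. Since $\vartheta e^{i\pi h/2}$ centralizes $\mathfrak{su}(2)$, the space $\mathbb C^{n+2}$ is a sum of $\vartheta$-stable irreducible modules. On each of them the sign of $\vartheta$ alternates along the weights.

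The first two basis vectors are weight vectors, and their weights differ because $\chi\ne1$. So each lies in a single summand. Since $\beta\ne0$, it is the same summand. That summand has dimension $3$, $4$ or $5$, and the others are trivial. In dimensions $3$ and $5$ the two weights are $\pm2$, which gives $\gamma=0$. So the summand is $S^3\mathbb C^2$, and the weights are $3,-1$ up to order and overall sign. This is (d). ∎

Explicitly, the plane in (d) consists of the matrices
$$X(\zeta)=\begin{pmatrix}\sqrt3\,\zeta&2\bar\zeta\\0&\sqrt3\,\zeta\end{pmatrix},\qquad\zeta\in\mathbb C .$$
By (14) it is a triple system. On it we have $\omega_1=\omega_2=0$, $\beta\ne0$, $\gamma\ne0$, and
$$|\omega_3(X(1),X(i))|=\tfrac25\,|X(1)|\,|X(i)|.\tag{16}$$

**Non-standard submanifolds are not maximal.** Types (R), (K), (F) and (S2) lie in proper standard submanifolds. Type (S3) does not occur, by Lemma 9.

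For (S1), if $f$ has rank one, then $\mathbb Hf$ is tangent to $G_2(\mathbb C^3)$. If $f$ has rank two, put $M=f^*f$ and $A=\operatorname{diag}(i,-i)$. By (14), $3AM+MA\in\mathbb RA$. So $M$ is scalar, and $\mathbb Hf$ is tangent to $\mathbb HP^1$ by Lemma 9.

For (S4), suppose $\tau=0$. Since $\rho\ge0$, we get $\mathfrak l\subset\ker\rho=\mathfrak u(n)^\perp$. The elements of $\mathfrak l$ then anticommute with $i$, contradicting $[\mathfrak l,\mathfrak l]=\mathfrak l$.

So $\tau>0$. Each $\rho(A)$ with $A\in\mathfrak l$ commutes with $i$ and restricts to $\tau A$ on $\mathfrak q$. Hence the compression of $i$ to $\mathfrak q$ is an element of $\mathfrak{sp}(\mathfrak q)$ centralizing $\mathfrak l$, and so it is zero. Thus $i\mathfrak q\perp\mathfrak q$, which gives $m=0$ on $\mathfrak q$. By Lemma 9, $\mathfrak q$ is tangent to $\mathbb HP^2$.

**Proper standard submanifolds lie in the list.** Type (Q) lies in item 1 or 2, by Lemma 9.

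For type (H), cases (a), (b) and (c) of Lemma 10 lie in items 5, 3 and 6 respectively. Case (d) is item 7 if $n=2$, and lies in item 1 if $n>2$.

For type (L), conjugate $\mathfrak n$ by an element of $Sp(1)$ so that it becomes totally complex for $I$. Lemma 10 applies, and only (a) and (c) are possible. The two ambient spaces in (a) and (c) are themselves totally complex triple systems. Their circle-bundle lifts are items 4 and 3.

**No item lies properly in another.**

- Items 3–7 satisfy $\mathbb HS^h=\mathcal H$, so they do not lie in items 1 or 2.
- Items 1 and 2 contain twistor fibres, while items 3–7 do not.
- The columns in item 2 span $\mathbb C^n$, and $m\not\equiv0$ in item 1. So neither lies in the other.
- The form $\omega_3$ is nonzero on items 5–7 and vanishes on items 3 and 4.
- Item 7 has $\beta\ne0$ and $\gamma\ne0$, so it does not lie in items 5 or 6.

Dimension excludes the remaining inclusions. ∎

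## 7. Proof of Corollary 3

(a) This is read off from Theorem 1, since $t<0$ when $B$ is noncompact.

(b) Here $W=0$. The totally geodesic submanifolds of $\mathbb HP^n$ are $\mathbb HP^r$, $\mathbb CP^r$, $\mathbb RP^r$ and $S^3\subset\mathbb HP^1$ [W2]. This gives the standard list.

Cases (R) and (K) force $t=1$. Cases (F) and (S3) do not occur. Case (S1) has $k=2$, and (S4) reduces to (S2). For fixed $\omega$, the group $Sp(n)$ is transitive on the pairs satisfying (2). The resulting surfaces have positive curvature by (12), and they are oriented by the vertical area form. So they are spheres.

(c) All irreducible subalgebras $\mathfrak{su}(2)\subset\mathfrak{sp}(2)$ are conjugate, so (S3) occurs for every $\omega>0$. By (12) these spheres have curvature $1$.

By Theorem 1, a larger totally geodesic submanifold containing one of them must be of type (Q), because it has $U=\mathcal V$. Since $\mathfrak q(e,f)=\mathcal H$, it is all of $\mathcal Z$. So the spheres are maximal.

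By (4), the Ricci tensor has eigenvalue $9$ on $\mathcal V$ and $4$ on $\mathcal H$. So every isometry preserves the vertical distribution. The sphere with parameter $\omega$ makes the constant angle $\arctan\sqrt{2\omega}$ with this distribution. Distinct parameters therefore give non-congruent spheres.

(d) The nearly Kähler structure restricts to $\pm I$ on $\mathcal H$. Apply (16) to item 7 of Theorem 2. ∎
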